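\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\fA{{\mathfrak A}}
\def\fS{{\mathfrak S}}
\def\rH{{\mathrm H}}
\def\Am{{\mathrm{Am}}}
\def\Aut{{\mathrm{Aut}}}
\def\Br{{\mathrm{Br}}}
\def\Pic{{\mathrm{Pic}}}
\def\Sym{{\mathrm{Sym}}}
\def\GL{{\mathsf{GL}}}
\def\PGL{{\mathsf{PGL}}}
\def\pt{{\mathrm{pt}}}

\begin{document}
\title[Equivariant unirationality of surfaces]{Obstructions to equivariant unirationality of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

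\begin{abstract}
We show that a finite group action on a rational surface lifts to a universal torsor if and only if its generic twist has a zero-cycle of degree one, and we determine all actions whose twists have rational points. As applications, we characterize projectively unirational actions on del Pezzo surfaces of degree at least $3$, and unirational actions on all rational surfaces for groups that do not embed into $\GL_2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $G$ be a finite group acting faithfully on a smooth projective rational surface $X$ over $\bC$. The action is {\em weakly versal} if there is an equivariant rational map
$$
\bP(V)\dashrightarrow X,
$$
for some linear representation $V$ of $G$. If the map can be chosen dominant, then $X$ is {\em $G$-unirational}. Allowing projective representations in the last definition gives {\em projective $G$-unirationality}. The first two notions are arithmetic properties of a surface $X_0$ over a nonclosed field, the {\em generic twist} of $X$. They say that $X_0$ has a rational point, respectively, is unirational \cite{DR}.

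The following obstructions to $G$-unirationality have been studied:
\begin{itemize}
\item Failure of Condition {\bf (A)}, which requires every abelian subgroup to have a fixed point. On del Pezzo surfaces of degree $\ge 3$ there are no others \cite{Duncan}.
\item The Amitsur groups $\Am^j(X,G)$. Tschinkel and Zhang found actions in degree $2$ that satisfy {\bf (A)} and have $\Am^3\neq 0$ \cite{TZ}.
\item The class
$$
\beta(X,G)\in \rH^2(G,\Pic(X)^\vee\otimes\bC^\times)=\rH^3(G,\Pic(X)),
$$
which obstructs lifting the action to a universal torsor \cite{HT,KT}. Its vanishing implies that of all $\Am^j$, but not conversely \cite{STZ}.
\end{itemize}
These do not account for everything. There is a del Pezzo surface of degree $2$ which satisfies {\bf (A)} and is unirational for every Sylow subgroup, but not for $G$ \cite{Duncan,Scavia}. This raises two questions: what exactly does cohomology detect, and what else is there?

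We answer the first question for all rational surfaces. By Theorems~\ref{theo:cycle} and \ref{theo:sylow}, the following are equivalent:
\begin{itemize}
\item $\beta(X,G)=0$,
\item $X_0$ has a zero-cycle of degree one,
\item the action of every Sylow subgroup of $G$ is weakly versal.
\end{itemize}
Thus every obstruction to weak versality that is detected on Sylow subgroups vanishes when $\beta$ does. The first equivalence fails over general fields, where a cubic surface can have a universal torsor and no zero-cycle of degree one \cite{CTM}. Its proof uses no classification. Noether's formula produces the class of the required cycle in equivariant cohomology, and we show that this class is algebraic.

The argument also applies to projective representations. Combined with the recent proof of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces \cite{AS}, it shows that a del Pezzo surface of degree $\ge 3$ is projectively $G$-unirational if and only if
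$$
\beta(X,G)=\alpha\cup D,\quad\text{for some}\quad \alpha\in\rH^2(G,\bC^\times),\ D\in\Pic(X)^G
$$
(see Theorem~\ref{theo:proj}). The necessary conditions given in \cite{TZ} turn out to be strictly weaker.

We answer the second question at the level of rational points. By Theorem~\ref{theo:main}, an action on a rational surface is weakly versal if and only if it satisfies
\begin{itemize}
\item Condition {\bf (C)}: for every $g\in G$ of prime order, the centralizer of $g$ fixes a point of $X$, or preserves a rational curve in $X^g$ and acts linearly on it; and
\item Condition {\bf (K)}: there is no subgroup $\fA_4\subseteq G$ whose involutions fix a curve of positive genus pointwise.
\end{itemize}
Moreover, these conditions are equivalent to $G$-unirationality when $G$ does not embed into $\GL_2(\bC)$, and when $G$ is cyclic of prime power order.

We do not decide $G$-unirationality in all cases. What is left are certain actions on del Pezzo surfaces of degree $\le 2$ and on conic bundles, for which $X_0$ has an evident rational point. An obstruction there would yield a geometrically rational surface in characteristic zero that has a rational point and is not unirational. Whether such surfaces exist is a well-known open problem.

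\section{Twists and fixed loci}
\label{sect:twist}

We work over $\bC$. A {\em $G$-surface} is a smooth projective rational surface with a faithful regular action of a finite group $G$. Actions on other varieties need not be faithful, and weak versality is defined for them as above. Every $G$-surface has a $G$-minimal model, which is a del Pezzo surface with $\Pic(X)^G=\bZ$ or a conic bundle \cite{Isk}.

An action on $\bP^1$ is {\em linear} if $\cO(1)$ can be linearized; equivalently, if it is weakly versal \cite[Proposition 9.1]{DR}. This holds as soon as a line bundle of odd degree is linearized, e.g., if there is an orbit of odd length.

Given $\alpha\in\rH^2(G,\bC^\times)$, choose a projective representation $V$ of class $\alpha$, of dimension $\ge 2$, such that $G$ acts faithfully on $\bP(V)$. For a projective $G$-variety $Y$, let $Y_\alpha$ be the generic fiber of
$$
(Y\times\bP(V))/G\to\bP(V)/G.
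$$
It is a form of $Y$ over $K=\bC(\bP(V))^G$. Replacing $V$ by $V\oplus V'$ replaces $K$ by a purely transcendental extension. Hence unirationality of $Y_\alpha$, and the existence of points or of zero-cycles of degree one, depend only on $\alpha$. For smooth $Y$, they are equivariant birational invariants. We have (cf. \cite{DR} and \cite[Section 7]{KT}):
\begin{itemize}
\item $Y$ is weakly versal if and only if $Y_0(K)\ne\emptyset$;
\item a $G$-surface $X$ is $G$-unirational if and only if $X_0$ is unirational, and projectively $G$-unirational if and only if some $X_\alpha$ is unirational.
\end{itemize}
Indeed, $K$-points of $Y_\alpha$ are equivariant rational maps $\bP(V)\dashrightarrow Y$. In particular, $\bP(V)_\alpha$ is a projective space, so a dominant map $\bP(V)\dashrightarrow X$ makes $X_\alpha$ unirational. Conversely, a parametrization of $X_\alpha$ is a dominant equivariant map from $\bP(V)\times\bP^1\times\bP^1$, with trivial action on the last two factors. This product is equivariantly dominated by $\bP(V^{\oplus 3})$.

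The next lemma is a variant of an argument of Koll\'ar and Szab\'o \cite[Appendix]{RY00}; see also the multihomogeneous covariants of \cite{KLS}.

\begin{lemm}
\label{lemm:center}
Let $Y$ be a weakly versal projective $G$-variety and $A\subseteq G$ a central subgroup. Then the $G$-action on $Y^A$ is weakly versal.
\end{lemm}

\begin{proof}
Take an equivariant rational map $V\dashrightarrow Y$ and decompose $V=\oplus V_i$ into irreducible representations. Then $V$ is birational to the product of the tautological line bundles over the $\bP(V_i)$. A rational map from a smooth variety to $Y$ is defined at the generic point of each divisor. Restricting to the zero sections, one at a time, we obtain an equivariant rational map $\prod\bP(V_i)\dashrightarrow Y$. By Schur's lemma, $A$ acts trivially on the source.
\end{proof}

\begin{coro}
\label{coro:center}
Let $X$ be a $G$-surface and $g\ne 1$ a central element. Then $X$ is weakly versal if and only if $X^G\neq\emptyset$, or $X^g$ contains a $G$-invariant rational curve with linear action.
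\end{coro}

\begin{proof}
The locus $X^g$ is a disjoint union of points and smooth curves. The closure of the image of $\bP(V)\dashrightarrow X^g$ is thus a fixed point or an invariant $\bP^1$.
\end{proof}

Consequently, Condition {\bf (C)} says that every subgroup with nontrivial center acts weakly versally. It implies {\bf (A)}, by Lemma~\ref{lemm:center}. Both {\bf (C)} and {\bf (K)} are equivariant birational invariants.

For normal subgroups that are not central, we use an equivariant version of Manin's $R$-equivalence.

\begin{prop}
\label{prop:normal}
Let $X$ be a weakly versal projective $G$-variety and $A\subseteq G$ an abelian normal subgroup. Assume that $X^{\ker(\chi)}$ contains no rational curves, for every character $\chi$ of $A$. Then $X^G\neq\emptyset$.
\end{prop}

\begin{proof}
By a {\em link} in an $A$-variety $Y$ we mean an equivariant morphism $\varphi:\bP^1\to Y$, where $A$ acts on $\bP^1$ by a character. Its endpoints $\varphi(0),\varphi(\infty)$ lie in $Y^A$. Call $Y$ {\em linked} if $Y^A\neq\emptyset$ and any two points of $Y^A$ are joined by a chain of links. The projectivization of a linear representation is linked, by lines.

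Let $Y$ be smooth, projective and linked, and let $Y'\to Y$ be the blowup of a smooth invariant center. The fibers over $Y^A$ are projectivizations of representations of $A$, so they are linked. Every link $\varphi$ lifts to $Y'$. This is clear if its image is not in the center; otherwise, choose an $A$-eigenvector among the rational sections of the pullback of the normal bundle. Thus $Y'$ is linked.

By \cite{RY02}, a sequence of such blowups turns $\bP(V)\dashrightarrow X$ into a $G$-equivariant morphism $Y\to X$. By assumption, all links in $X$ are constant. Hence $Y^A$ maps to a single point. This point is $G$-fixed, since $A$ is normal.
\end{proof}

\section{Universal torsors and zero-cycles}
\label{sect:cycles}

Let $X$ be a $G$-surface. Put $N=\Pic(X)=\rH^2(X,\bZ)$, identified with its dual via the intersection form, and let $\pt\in\rH^4(X,\bZ)$ be the class of a point. The exponential sequence gives
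$$
\rH^2(G,\bC^\times)=\rH^3(G,\bZ),\qquad \rH^2(G,N\otimes\bC^\times)=\rH^3(G,N).
$$

Up to sign, $\beta=\beta(X,G)$ is the extension class of the complex of $G$-modules $\tau_{\le 1}\mathrm R\Gamma(X,\bG_m)$, see \cite{STZ}. The connecting morphism
$$
\mathrm R\Gamma(X,\bG_m)[-1]\to\mathrm R\Gamma(X,\bZ)
$$
induces $c_1$ in degree $2$. On truncations $\tau_{\le 1}$ it induces the connecting morphism $\bC^\times[-1]\to\bZ$. So $\beta$ is also the extension class of $\tau_{\le 2}\mathrm R\Gamma(X,\bZ)$. Fixing the sign, which plays no role, we have
$$
\beta=d_3(x),\qquad x:=\mathrm{id}_N\in\rH^2(X,N)^G,
$$
in the spectral sequence for the equivariant singular cohomology $\rH^*_G(X,N)$. In the same way, the hyperplane class $h$ of a projective representation of class $\alpha$ satisfies $d_3(h)=\pm\alpha$.

Fix $\alpha$ and $V$ as in Section~\ref{sect:twist}, and let $U\subset\bP(V)$ be the locus where $G$ acts freely. After replacing $V$ by $V^{\oplus 3}$, its complement has codimension $\ge 3$. Then $\rH^i(U,\bZ)=\rH^i(\bP(V),\bZ)$ for $i\le 4$. Consider the smooth projective family
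$$
Y:=(X\times U)/G\to M:=U/G,
$$
with closed fibers $X$ and generic fiber $X_\alpha$. Let $\beta_M\in\rH^3(M,N)$ be the image of $\beta$. By the spectral sequence of the covering $U\to M$, the kernel of $\rH^3(G,N)\to\rH^3(M,N)$ is $d_3(h\otimes N^G)$. Therefore,
\begin{equation}
\label{eqn:kernel}
\beta_M=0\quad\Longleftrightarrow\quad\beta\in\alpha\cup N^G.
\end{equation}

\begin{prop}
\label{prop:top}
The restriction map $\rH^4(Y,\bZ)\to\rH^4(X,\bZ)$ is surjective if and only if $\beta_M=0$.
\end{prop}

\begin{proof}
We use Leray spectral sequences over $M$. All fibers below have cohomology in even degrees only. So an invariant class of degree $4$ on the fiber extends to the total space exactly when it is killed by $d_3$ and $d_5$. By functoriality, $d_3(x)=\beta_M$.

The class of the diagonal in $X\times X$ is
$$
\pt\otimes 1+\langle x_1,x_2\rangle+1\otimes\pt,
$$
where $x_1,x_2$ are the two pullbacks of $x$, and $\langle\,,\rangle$ is the cup product combined with the form on $N$. This class extends to $Y\times_MY$, as the class of the relative diagonal $\Delta$. Thus it is killed by $d_3$. By the Leibniz rule,
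$$
d_3\langle x_1,x_2\rangle=(\beta_M,\beta_M)\in\rH^3(M,N\oplus N).
$$
It follows that
\begin{equation}
\label{eqn:d3}
d_3(\pt)=-\beta_M,
\end{equation}
which proves the necessity.

Assume that $\beta_M=0$, so that $x$ extends to a class $\tilde x\in\rH^2(Y,N)$. The class $[\Delta]-\langle\tilde x_1,\tilde x_2\rangle$ restricts to $\pt\otimes 1+1\otimes\pt$ on $X\times X$. Pulling it back along the diagonal, we see that $2\,\pt$ extends to $Y$.

We claim that $5\,\pt$ extends as well. Let $T=N\otimes S^1$ and
$$
E:=(BT\times U)/G\to M.
$$
This fibration has a section, and it represents $\rH^2(-,N)$ for spaces over $M$. So $\tilde x$ gives a map $f:Y\to E$ over $M$, which induces an isomorphism on $\rH^2$ of the fibers. The group $\rH^4(BT,\bZ)=\Sym^2(N^\vee)$ consists of the integer-valued quadratic forms on $N$. Since $v^2\equiv K_X\cdot v\pmod 2$, it contains the $G$-invariant form
$$
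q(v):=\tfrac12\left(v^2+(K_X\cdot v)^2\right).
$$
By Noether's formula,
$$
f^*q=\tfrac12\left(\mathrm{rk}(N)+K_X^2\right)\pt=5\,\pt.
$$
The class $d_3(q)\in\rH^3(M,N)$ is identified by $f^*$ with $d_3(5\,\pt)$, which is zero by \eqref{eqn:d3}. Also $d_5(q)=0$, because $E\to M$ has a section. Thus $q$ extends to $E$, and $5\,\pt$ extends to $Y$. Hence so does $\pt$.
\end{proof}

Next comes a coniveau argument, in the spirit of \cite{CTV}. This is where faithfulness of the action is needed.

\begin{prop}
\label{prop:alg}
Every class in $\rH^4(Y,\bZ)$ is algebraic.
\end{prop}

\begin{proof}
We will use a standard consequence of the Kummer sequence:
\begin{itemize}
\item[$(*)$] On a smooth variety, a class in $\rH^2(-,\bZ)$ is algebraic if some positive multiple of it is. In particular, torsion classes are algebraic.
\end{itemize}
Let $z\in\rH^4(Y,\bZ)$. Its pullback to $X\times U$ has the form $\lambda h^2+Dh+\mu\,\pt$, with $\lambda,\mu\in\bZ$ and $D\in N$. Choose an invariant dense affine open $X^\circ\subset X$ on which $G$ acts freely and $D$ vanishes. Then $S:=X^\circ/G$ is a smooth affine surface, and
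$$
P:=(X^\circ\times\bP(V))/G\to S
$$
is a Brauer--Severi scheme. It contains $Y^\circ:=(X^\circ\times U)/G$ with complement of codimension $\ge 3$, so $\rH^4(Y^\circ,\bZ)=\rH^4(P,\bZ)$. In $\rH^4(P,\bQ)$ we have $z=\lambda h^2$.

\medskip

{\em Step 1. Modulo algebraic classes, and after shrinking $X^\circ$, the class $z$ vanishes on $Y^\circ$.}
The surface $S$ has no cohomology in degrees $\ge 3$. Hence there is a class $h_0\in\rH^2(P,\bZ)$ of degree one on the fibers, and
$$
\rH^4(P,\bZ)=\bZ h_0^2\oplus\rH^2(S,\bZ)h_0.
$$
Write $z=\lambda h_0^2+ch_0$ on $P$, and $h=h_0+b$, with $b\in\rH^2(S,\bQ)$. Comparing with $\lambda h^2$, we find that $c=2\lambda b$ rationally. So the integral class $2\lambda h_0+c$ is rationally equal to $2\lambda h$. Some power of $\cO(1)$ descends to $P$, so this class is algebraic, by $(*)$. Thus the generic fiber of $P\to S$ has a line bundle of degree $2\lambda$, and its period $e$ divides $2\lambda$.

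Over the function field of a complex surface, period equals index \cite{dJ}. After shrinking $S$, there is therefore a vector bundle $\cE$ on $P$ whose pullback to $X^\circ\times\bP(V)$ is $\cO(1)^{\oplus e}$. Rationally,
$$
c_1(\cE)^2=e^2h^2,\qquad c_2(\cE)=\tbinom e2h^2.
$$
The greatest common divisor of $e^2$ and $\binom e2$ is $e$ for odd $e$, and $e/2$ for even $e$. In both cases it divides $\lambda$. Cycles on $Y^\circ$ extend to $Y$, so after subtracting an algebraic class we may assume that $z$ is torsion on $P$. Then it equals $c'h_0$, with $c'\in\rH^2(S,\bZ)$ torsion. By $(*)$, the class $c'$ vanishes on a smaller $S$.

\medskip

{\em Step 2. Classes vanishing on $Y^\circ$ are algebraic.}
Such a class comes from cohomology with supports in the divisor $Z:=(C\times U)/G$, where $C=X\setminus X^\circ$. Choose a finite invariant set $\Sigma\subset C$ such that $C\setminus\Sigma$ is smooth and affine, and put $Z':=(\Sigma\times U)/G$. By purity, there is an exact sequence
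$$
\rH^4_{Z'}(Y,\bZ)\to\rH^4_Z(Y,\bZ)\to\rH^2(Z\setminus Z',\bZ).
$$
The first group is generated by the components of $Z'$. Since $\rH^1(U)=0$ and $\rH^2(C\setminus\Sigma)=0$, the last group is spanned rationally by the restrictions of $h$ to the components of $Z\setminus Z'$. By $(*)$, it consists of classes of divisors. Taking their closures, we see that the middle group is generated by algebraic cycles.
\end{proof}

\begin{theo}
\label{theo:cycle}
Let $X$ be a $G$-surface and $\alpha\in\rH^2(G,\bC^\times)$. Then $X_\alpha$ has a zero-cycle of degree one if and only if
$$
\beta(X,G)=\alpha\cup D,\quad\text{for some } D\in\Pic(X)^G.
$$
In particular, $X_0$ has such a cycle if and only if $\beta(X,G)=0$.
\end{theo}

\begin{proof}
Zero-cycles on $X_\alpha$ are the restrictions of codimension two cycles on $Y$, and the degree is given by the class in $\rH^4(X,\bZ)$. Now combine Propositions~\ref{prop:top} and \ref{prop:alg} with \eqref{eqn:kernel}.
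\end{proof}

Since $\beta$ is detected on Sylow subgroups, which have nontrivial center, Condition {\bf (C)} implies that $\beta=0$.

\section{Conic bundles}
\label{sect:conic}

Let $\pi:X\to B=\bP^1$ be an equivariant conic bundle structure on a $G$-surface, and let $F\subseteq G$ be the kernel of the action on $B$. The fibers of $\pi$ are reduced. An element of $F$ that fixes a component of a fiber pointwise acts trivially on the tangent space at a general point of that component, and is thus trivial. Therefore:
\begin{itemize}
\item $F$ acts faithfully on every smooth fiber,
\item curves fixed by nontrivial elements of $F$ dominate $B$,
\item $F$ fixes the node of every singular fiber.
\end{itemize}

\begin{lemm}
\label{lemm:conic}
The surface $X$ is $G$-unirational in each of the following cases:
\begin{enumerate}
\item there is a nonconstant equivariant map $R\to B$, where $R=\bP^1$ has a linear action, such that $X\times_BR\to R$ has an invariant multisection of odd degree;
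\item $G$ is cyclic;
\item $\beta=0$ and $|F|$ is odd;
\item $\beta=0$ and $\pi$ has no singular fibers.
\end{enumerate}
\end{lemm}

\begin{proof}
In Case (1), the twist of $X\times_BR$ is fibered over $R_0=\bP^1_K$. Its generic fiber is a conic with a point of odd degree. So this twist is rational, and it dominates $X_0$.

The multisection in (1) exists whenever the kernel $F'$ of the action on $R$ has odd order. Indeed, $(X\times_BR)/G\to R/G$ has a section, by Tsen's theorem, and its preimage meets a general fiber in one $F'$-orbit. In Case (2), a suitable map $z\mapsto z^r$ gives $R\to B$ with $F'=1$.

If $\beta=0$, then $X_0$ and $B_0$ have points of odd degree, by Theorem~\ref{theo:cycle}. So $B_0=\bP^1_K$, and in Case (3) we take $R=B$. In Case (4), the Brauer class of the generic fiber of $X_0\to\bP^1_K$ is unramified, so it comes from $\Br(K)[2]$. It is split by an extension of odd degree, hence trivial.
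\end{proof}

\begin{prop}
\label{prop:conic}
Let $X$ be a $G$-minimal conic bundle satisfying {\bf (C)} and {\bf (K)}. Then $X$ is $G$-unirational, or some fiber of $\pi$ contains a $G$-orbit of odd length. In the second case, $G$ embeds into $\GL_2(\bC)$.
\end{prop}

\begin{proof}
We have $\beta=0$. By Lemma~\ref{lemm:conic}, we may assume that $|F|$ is even and that there is a singular fiber. Then $F$ embeds into both $\PGL_2$ and $\GL_2$, so it is cyclic or dihedral. This leaves three cases.

\medskip

\noindent Case 1: {\em $F$ contains an involution $\tau$ that is central in $G$.}
By {\bf (C)}, either $G$ has a fixed point, or it acts linearly on a rational curve $R\subset X^\tau$. This curve dominates $B$ and gives an invariant section of $X\times_BR\to R$. So Lemma~\ref{lemm:conic}(1) applies.

\medskip

\noindent Case 2: {\em $F$ is dihedral of order $2n$, with $n\ge 3$ odd.}
Let $H\subset G$ be the centralizer of an involution $\tau\in F$. The subgroup $C_n\subset F$ permutes the involutions of $F$ simply transitively, so $G=C_n\rtimes H$. If $H$ fixes a point, then the $G$-orbit of this point has odd length and lies in a fiber. Otherwise, $H$ acts linearly on a rational curve $R\subset X^\tau$. Let $G$ act on $R$ through $G/C_n=H$. The map $R\to B$ is $G$-equivariant. The $C_n$-orbit of the tautological section of $X\times_BR\to R$ is an invariant multisection of odd degree.

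\medskip

\noindent Case 3: {\em $F=C_2^2$, and some $g\in G$ of $3$-power order permutes its involutions cyclically.}
We show that this does not occur. At each node, exactly one involution of $F$ acts by $-1$ on the tangent plane, and the other two act as reflections. Hence $g$ preserves no singular fiber. Moreover, each involution acts by $-1$ at the same number $d\ge 1$ of nodes, and there are $3d$ singular fibers.

The abelian group $\langle F,g^3\rangle$ has a fixed point. It lies in a singular fiber, as $F$ has no fixed points on smooth fibers. If $g^3\ne 1$, then $g^3$ acts nontrivially on $B$, with the same two fixed points as $g$. Then $g$ preserves this singular fiber, which is impossible. So $g^3=1$ and $\langle F,g\rangle=\fA_4$.

The curve fixed by an involution of $F$ is a smooth double cover of $B$. It is ramified exactly at the $2d$ nodes where the involution is a reflection, so it has genus $d-1$. By {\bf (K)}, $d=1$.

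The bundle $\pi_*\cO(-K_X)$ splits into three line bundles, according to the nontrivial characters of $F$. They are permuted by $g$, so they have the same degree. Thus $X$ embeds equivariantly into $B\times\bP^2$. Having three singular fibers, it is a divisor of bidegree $(1,2)$. The projection $X\to\bP^2$ is then equivariant and birational, contrary to minimality.

\medskip

Finally, assume that a fiber $\Gamma$ contains an orbit of odd length. If $\Gamma$ is singular, then $G$ fixes its node and embeds into $\GL_2$. If $\Gamma$ is smooth, let $\bar G$ be the image of $G$ in $\Aut(\Gamma)$. Using the action on the tangent line to $B$ at $\pi(\Gamma)$, we embed $G$ into $\bar G\times\bC^\times$. The action of $\bar G$ on $\Gamma$ is linear, so $\bar G\times\bC^\times\subset\GL_2$.
\end{proof}

\section{Del Pezzo surfaces}
\label{sect:dp}

We will use the following facts about a del Pezzo surface $S$ over a field $K$ of characteristic zero:
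\begin{itemize}
\item If $K_S^2\ge 3$ and $S$ has a zero-cycle of degree one, then $S(K)\neq\emptyset$. This is classical in degree $\ge 5$ (see \cite{CT}). It is due to Coray in degree $4$ \cite{Coray}, and to Alexeev and Schreieder in degree $3$ \cite{AS}.
\item If $K_S^2\ge 3$ and $S(K)\ne\emptyset$, then $S$ is unirational, by Segre, Manin and Koll\'ar (see \cite{Duncan}).
\item If $K_S^2=2$, then $S$ is unirational provided there is a nonconstant map $\bP^1_K\to S$, or $S(K)$ is Zariski dense \cite[Theorem 3.2 and Corollary 3.3]{STVA}.
\item If $K=\bC(t)$, then $S(K)$ is Zariski dense \cite{GHS,KMM}.
\end{itemize}
When $G$ is cyclic or $\fS_3$, it has a faithful linear action on $\bP^1$, so we may take $K=\bC(t)$. For these groups, all del Pezzo surfaces of degree $\ge 2$ are thus $G$-unirational.

\subsection*{Del Pezzo surfaces of degree at least 3}

\begin{theo}
\label{theo:proj}
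Let $X$ be a del Pezzo surface of degree $\ge 3$ and $G\subset\Aut(X)$ a finite group. Then $X$ is projectively $G$-unirational if and only if
$$
\beta(X,G)=\alpha\cup D,\quad\text{for some}\quad\alpha\in\rH^2(G,\bC^\times),\ D\in\Pic(X)^G.
$$
It is $G$-unirational if and only if $\beta(X,G)=0$.
\end{theo}

\begin{proof}
By the first two facts, $X_\alpha$ is unirational exactly when it has a zero-cycle of degree one. Apply Theorem~\ref{theo:cycle}.
\end{proof}

\begin{exam}
Let $X$ be a smooth cubic surface
$$
x_1^3+x_2^3+x_3^3+x_4^3+ax_2x_3x_4=0,
$$
and let $G=C_3^2$ be generated by $\mathrm{diag}(\zeta_3,1,1,1)$ and $\mathrm{diag}(1,1,\zeta_3,\zeta_3^2)$. Here $\Pic(X)^G=\bZ K_X$, and $\Am^2$ and $\Am^3$ vanish for all subgroups \cite[Section 3]{TZ}. Nevertheless, $X$ is not projectively $G$-unirational.

Indeed, the transposition of $x_3$ and $x_4$ normalizes $G$. It fixes $\beta$ and $K_X$, and acts by $-1$ on $\rH^2(G,\bC^\times)=\bZ/3$. So $\beta=\alpha\cup D$ would force $\beta=0$. Then $X$ would be $G$-unirational, although the abelian group $G$ has no fixed points.
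\end{exam}

\subsection*{Del Pezzo surfaces of degree 2}

Write $X=\{w^2=f(x_1,x_2,x_3)\}$. A subgroup $\fA_4\subset\Aut(X)$ does not contain the Geiser involution, which is central. So it acts faithfully on the span of $x_1,x_2,x_3$, and its commutator subgroup fixes $w$. In suitable coordinates, an involution of $\fA_4$ is
$$
(w,x_1,x_2,x_3)\mapsto(w,x_1,-x_2,-x_3).
$$
Its fixed locus is smooth and equals
\begin{equation}
\label{eqn:a4}
\{x_1=0\}\cup\{x_2=x_3=0\}\subset X,
\end{equation}
the union of a curve of genus one and a finite set.

\begin{prop}
\label{prop:dp2}
Let $X$ be a del Pezzo surface of degree $2$, with $\Pic(X)^G=\bZ$, satisfying {\bf (C)} and {\bf (K)}. Then $X$ is $G$-unirational or $X^G\neq\emptyset$.
\end{prop}

\begin{proof}
Assume that $X^G=\emptyset$. If $G$ has nontrivial center, then {\bf (C)} gives an invariant rational curve with linear action. Its twist is a nonconstant map $\bP^1_K\to X_0$, and $X_0$ is unirational.

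If the center is trivial, then $G$ acts faithfully on the quartic $\{f=0\}$. The automorphism groups of smooth plane quartics that are not nilpotent are
$$
\fS_3,\quad\fS_4,\quad C_4.\fA_4\ \text{(a central extension)},\quad C_4^2\rtimes\fS_3,\quad\mathsf{PSL}_2(\mathbb F_7),
$$
see \cite[Table 6]{DI}. A nontrivial subgroup of one of these, with trivial center, is $\fS_3$ or $C_7\rtimes C_3$, or contains $\fA_4$. We have treated $\fS_3$, and $\fA_4$ is excluded by \eqref{eqn:a4} and {\bf (K)}. An element of order $7$ has invariants of rank one in $K_X^\perp=\mathsf E_7$, and $C_3$ acts trivially on them. So $C_7\rtimes C_3$ is excluded by $\Pic(X)^G=\bZ$.
\end{proof}

\subsection*{Del Pezzo surfaces of degree 1}

The base point of $|-K_X|$ is fixed, so all actions are weakly versal. In \cite{CLOP}, certain surfaces of degree $1$ are shown to be unirational by dominating them with surfaces of degree $2$. We use a similar idea.

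\begin{prop}
\label{prop:dp1}
Let $G$ be cyclic of prime power order. Then every $G$-surface $X$ is $G$-unirational.
\end{prop}

\begin{proof}
Conic bundles and del Pezzo surfaces of degree $\ge 2$ were treated above, for all cyclic groups. So let $X$ be a del Pezzo surface of degree $1$ with $\Pic(X)^G=\bZ$, and let $G=\langle g\rangle$ have order $n=p^k$.

Blowing up the base point gives an elliptic surface $\tilde X\to\bP^1$, with irreducible fibers and invariant zero section. Its Mordell--Weil group $\Lambda$ is isomorphic to $K_X^\perp$ as a $G$-module, so $\Lambda^G=0$. The determinant of $1-g$ on $\Lambda$ is thus a positive power of $p$. Choose $P\in\Lambda\setminus(1-g)\Lambda$, and consider the automorphism
$$
g':\tilde X\to\tilde X,\qquad y\mapsto gy+P.
$$
It has order $n$, since $1+g+\dots+g^{n-1}$ vanishes on $\Lambda$. For the same reason, $nP=(1-g)Q$ for some $Q\in\Lambda$. The dominant rational map $\phi(y)=ny-Q$ satisfies $\phi\circ g'=g\circ\phi$.

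By the choice of $P$, no section is invariant under $g'$. All $(-1)$-curves on $\tilde X$ are sections, so any nontrivial $g'$-equivariant contraction leads to a surface with $K^2\ge 2$. A minimal model of $(\tilde X,g')$ is therefore a conic bundle or a del Pezzo surface of degree $\ge 2$. It is $G$-unirational, and it dominates $X$.
\end{proof}

\section{Rational surfaces}
\label{sect:main}

\begin{theo}
\label{theo:sylow}
For a $G$-surface $X$, the following are equivalent:
\begin{enumerate}
\item $\beta(X,G)=0$;
\item $X_0$ has a zero-cycle of degree one;
\item the action of every Sylow subgroup of $G$ is weakly versal.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem~\ref{theo:cycle}, (1) and (2) are equivalent, and they follow from (3). It remains to show that a $p$-group $G\ne 1$ with $\beta=0$ acts weakly versally.

Let $p$ be odd, and pass to a minimal model. Conic bundles are covered by Lemma~\ref{lemm:conic}(3), and del Pezzo surfaces of degree $\ge 3$ by Theorem~\ref{theo:proj}. In degree $2$ the group $G$ is cyclic \cite[Table 6]{DI}, and in degree $1$ it has a fixed point.

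Let $p=2$, and let $\tau\in G$ be a central involution. Suppose that the action is not weakly versal. Then $G$ has no fixed points, and no invariant rational curve in $X^\tau$ has a linearized line bundle of odd degree.

By (2), $\Sym^n(X)$ is weakly versal for some odd $n$. By Lemma~\ref{lemm:center}, $X_0$ has a $\tau$-invariant effective zero-cycle of degree $n$. The part of it supported on $(X^\tau)_0$ has odd degree. Components of $X^\tau$ that are not $G$-invariant form orbits of even length, and contribute only points of even degree. So there is an invariant curve $C\subset X^\tau$ whose twist has a point of odd degree. This point defines an invariant divisor in $C\times V$. Restricting the associated line bundle to $C\times\{0\}$, we obtain a $G$-linearized line bundle $L$ on $C$, of odd degree.

The kernel of the action on $C$ acts on the normal bundle $\mathcal N$ by a faithful character. So it acts trivially on $L\otimes\mathcal N^j$, for some $j$. By Hilbert's Theorem 90, this bundle has a nonzero invariant rational section. All orbits have even length, so its degree is even. We conclude that $C^2$ is odd.

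The holomorphic Lefschetz formula for $\tau$ reads
$$
r+\sum_i\left(2-2\,\mathrm g(C_i)+C_i^2\right)=4,
$$
where $r$ is the number of isolated fixed points and the $C_i$ are the fixed curves. Consider the set of components of $X^\tau$ that are points, or curves of odd self-intersection. It has even cardinality and contains the invariant element $C$, so it contains a second invariant element $C'$. This is not a point. Both $C$ and $C'$ have linearized normal bundles of odd degree, so neither is rational. But an involution of a rational surface fixes at most one curve of positive genus \cite{BB}, a contradiction.
\end{proof}

\begin{rema}
By Corollary~\ref{coro:center}, the vanishing of $\beta$ can now be read off from the fixed locus of one central element in each Sylow subgroup. For instance, the actions of $\mathrm Q_8$ and $\mathrm{OD}_{16}$ in degree $2$ listed in \cite{TZ} have no fixed points, and have a central involution whose only fixed curve has genus one. So $\beta\neq0$; for $\mathrm{OD}_{16}$ this was computed in \cite[Section 8]{STZ}.

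Theorem~\ref{theo:sylow} fails in dimension three. The diagonal action of $C_2^4$ on the quadric $x_1^2+\dots+x_5^2=0$ has $\beta=0$ and no fixed points.
\end{rema}

We can now state the classification.

\begin{theo}
\label{theo:main}
A $G$-surface $X$ is weakly versal if and only if it satisfies Conditions {\bf (C)} and {\bf (K)}. If it does, then $X$ is $G$-unirational, except possibly when $G$ is not cyclic of prime power order and a $G$-minimal model of $X$ is
\begin{enumerate}
\item a del Pezzo surface of degree $1$ or $2$ with a $G$-fixed point, or
\item a conic bundle with at least $8$ singular fibers, with a $G$-orbit of odd length in one fiber.
\end{enumerate}
In these cases $G$ embeds into $\GL_2(\bC)$. In particular, for all other groups, $G$-unirationality is equivalent to {\bf (C)} and {\bf (K)}.
\end{theo}

\begin{proof}
Condition {\bf (C)} is necessary, by Corollary~\ref{coro:center}. For the necessity of {\bf (K)}, we may assume that $G=\fA_4$, that its involutions fix curves of positive genus, and that $X$ is $G$-minimal. We have $X^G=\emptyset$, since $\fA_4$ does not embed into $\GL_2$. In particular, $X$ is not a del Pezzo surface of degree $1$.

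Suppose that $X\subset\bP^d$ is an anticanonically embedded del Pezzo surface of degree $d\ge 3$, and let $C$ be one of the fixed curves of positive genus. Since $K_X+C$ is effective, a hyperplane section containing $C$ equals $C$. So $C$ spans at least a hyperplane, and all three involutions are reflections of $\bP^d$. This is impossible, since for $d\ge 3$ the product of two distinct commuting reflections is not a reflection.

In the remaining cases, the involutions fix no rational curves. In degree $2$, this is \eqref{eqn:a4}. On a conic bundle, an involution fixing a curve of positive genus acts trivially on the base. Its fixed curves dominate the base, with total degree $2$, so there is only one of them. Now apply Proposition~\ref{prop:normal} to $A=C_2^2$, every character of which has an involution in its kernel. It follows that $X$ is not weakly versal.

Conversely, assume {\bf (C)} and {\bf (K)}, and pass to a $G$-minimal model. We have $\beta=0$. By Theorem~\ref{theo:proj} and Propositions~\ref{prop:conic} and \ref{prop:dp2}, one of the following holds:
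\begin{itemize}
\item $X$ is $G$-unirational;
\item $X$ is a del Pezzo surface of degree $\le 2$ with a fixed point;
\item $X$ is a conic bundle with an orbit of odd length in a fiber.
\end{itemize}
In the last case, $G$ fixes a node or acts linearly on a smooth fiber. Thus $X$ is weakly versal in all cases, and in the last two $G$ embeds into $\GL_2$. A conic bundle over $\bP^1_K$ with a rational point and at most $7$ singular fibers is unirational \cite{KM}. Cyclic groups of prime power order are covered by Proposition~\ref{prop:dp1}.
\end{proof}

\begin{rema}
In degree $2$, Case (1) is known to be $G$-unirational if the fixed point is not on the ramification curve \cite[Proposition 3.4]{Gao}. See \cite{Shramov} for points on that curve.
\end{rema}

\begin{exam}
Condition {\bf (K)} is independent of the others. Let $f$ be a general binary form of degree $d\ge 2$, and
$$
X=\Big\{\sum_{j\in\bZ/3}f(\zeta_3^jt_0,t_1)\,x_j^2=0\Big\}\subset\bP^1\times\bP^2.
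$$
Let $G=\fA_4$ be generated by the sign changes of the $x_j$ and by $t_0\mapsto\zeta_3t_0$, $x_j\mapsto x_{j+1}$. All proper subgroups have fixed points, so {\bf (A)} and {\bf (C)} hold and $\beta=0$. The involutions fix the curves $\{x_j=0\}$, of genus $d-1$, so {\bf (K)} fails.

Take for $V$ the $3$-dimensional irreducible representation, so that $K\simeq\bC(s,t)$. Then $X_0$ has a zero-cycle of degree one and no rational points. Yet it has points over the completion of $K$ at every discrete valuation. This is clear if the decomposition group is a proper subgroup of $G$. Otherwise the inertia group is central in $\fA_4$, hence trivial. Then $X_0$ has good reduction, over a field of transcendence degree $\le 1$, and we conclude by \cite{GHS} and Hensel's lemma.
\end{exam}

\end{document}
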